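\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Baire sup-measurability and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cont}{{\mathfrak c}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{{\cal M}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\A}{{\cal A}}
\newcommand{\rest}{{\restriction}}
\newcommand{\proj}{{\rm pr}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\add}{{\rm add}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\non}{{\rm non}}
\newcommand{\cof}{{\rm cof}}
\newcommand{\SB}{{\sf SB}}
\newcommand{\HH}{{\sf H}}

\def\proof{\noindent {\sc Proof. }}
\def\qed{\hfill\vrule height6pt width6pt depth1pt\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
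\newtheorem{Fact}[theorem]{Fact}

\begin{document}

\maketitle

\begin{abstract}
Ciesielski and Shelah found a model, with $\cont=\omega_2$, in which every
Baire sup-measurable function has the Baire property. We show that the
values of $\cont$ compatible with this statement are exactly those of
cofinality greater than $\omega_1$. More precisely, the statement implies
$\cof(\M)=\cont$ and $\add(\M)<\cf(\cont)$, and over a model of GCH it can
be forced together with $\add(\M)=\non(\M)=\lambda$ and $\cont=\kappa$ for
every regular uncountable $\lambda<\cf(\kappa)$. We also show that the
statement and its measure analog cannot both hold when $\cont\leq\omega_2$.
\end{abstract}

\section{Introduction}

We use the notation of \cite{BJ} and \cite{Ke}. In particular, $\M$ is the
ideal of meager sets. Functions are identified with their graphs, and
$\proj$ is the projection onto the first coordinate. A subset of a Polish
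space is {\em nowhere meager\/} if it meets every non-empty open set in a
non-meager set.

For $F\colon\R^2\to\R$ and $f\colon\R\to\R$ put $F_f(x)=F(x,f(x))$. One
calls $F$ {\em sup-measurable\/} if $F_f$ is measurable whenever $f$ is, and
{\em Baire sup-measurable\/} if $F_f$ has the Baire property whenever $f$
does. The first notion arises in the study of the equation $y'=F(x,y)$; see
\cite{BC}. We are concerned with the statement
\begin{description}
\item[$\SB$:] every Baire sup-measurable function has the Baire property.
\end{description}
It fails under CH \cite{GG}, and more generally when $\non(\M)=\cont$ (see
\cite{B} and \cite{BC}). Its measure analog also fails under CH \cite{GL},
and was shown consistent by Ros{\l}anowski and Shelah \cite{RS}.

Ciesielski and Shelah \cite{CS} proved that $\SB$ is consistent. In their
model, whenever $A\subset 2^\omega\times 2^\omega$ and its complement are
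nowhere meager, some autohomeomorphism $f$ of $2^\omega$ makes
$\proj(A\cap f)$ a set without the Baire property. Ciesielski and Natkaniec
\cite{CN} obtained a version for homeomorphisms of $\R$. Burke \cite{Bu}
obtained one for entire functions of several variables, with a single
function serving $\omega_1$ sets. All these models come from oracle-cc
iterations and satisfy $\cont=\omega_2$. Shelah \cite{ShL} developed a form
of the oracle method for $\cont=\lambda^+$, and Greenberg and Shelah
\cite{GS} built models with large continuum for a related statement, that
every real function is continuous on a non-meager set. We know of no earlier
model of $\SB$ with $\cont>\omega_2$.

Our aim is to find all values of $\cont$ compatible with $\SB$. For a
cardinal $\theta$ consider the following statement, which for $\theta\geq2$
implies the property of the model of \cite{CS} quoted above.
\begin{description}
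\item[$\HH(\theta)$:] for every family $\A$ of at most $\theta$ nowhere
meager subsets of $2^\omega\times 2^\omega$ there is an autohomeomorphism
$f$ of $2^\omega$ such that $\proj(A\cap f)$ is nowhere meager for all
$A\in\A$.
\end{description}
We will use two known observations. (Compare \cite[Cor.~3]{CS} and
\cite[Prop.~1.5]{B}.)

\begin{proposition}\label{pr1}
{\rm (a)} $\HH(2)$ implies $\SB$.

{\rm (b)} Let $X$ and $Y$ be perfect Polish spaces. If there is a non-meager
$A\subset X\times Y$ such that $\proj(A\cap f)$ is meager for every Borel
$f\colon X\to Y$, then $\SB$ fails.
\end{proposition}

\proof (a) If $F$ lacks the Baire property, then for some open $U\subset\R$
both $F^{-1}(U)$ and its complement are nowhere meager in some open rectangle
$I\times J$. Identify the irrationals of $I$, and those of $J$, with a
co-countable set $D\subset 2^\omega$. Apply $\HH(2)$ to get $f$, and extend
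$f\rest(D\cap f^{-1}(D))$ to a Borel $g\colon\R\to\R$. Then $F_g^{-1}(U)$ and
its complement are nowhere meager in $I$.

(b) Using Borel isomorphisms that restrict to homeomorphisms between dense
$G_\delta$ sets, we may assume that $X=Y=\R$. All horizontal sections of $A$
are meager, so $A$ lacks the Baire property by the Kuratowski--Ulam theorem.
A function with the Baire property agrees with a Borel function off a meager
set. So the characteristic function of $A$ is Baire sup-measurable. \qed

The following two theorems are our main results.

\begin{theorem}\label{thForce}
Let $\lambda=\lambda^{<\lambda}$ and $\kappa=\kappa^\lambda$ be uncountable
cardinals. There is a cofinality-preserving forcing extension in which
\[
\cont=\kappa,\qquad \add(\M)=\non(\M)=\lambda,\qquad
\mbox{and $\HH(\lambda)$ holds.}
\]
If $\lambda=\omega_1$, then in this extension the function in $\HH(\lambda)$
can be taken to be an isometry, and the same statement holds for subsets of
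$\R^n\times\R$, with $f\colon\R^n\to\R$ the restriction of an entire function.
\end{theorem}

\begin{theorem}\label{thZFC}
$\SB$ implies that $\non(\M)<\cof(\M)=\cont$ and $\add(\M)<\cf(\cont)$.
\end{theorem}

Together they give the exact range.

\begin{corollary}\label{cor1}
Assume GCH. Let $\kappa$ be an infinite cardinal and let $\lambda$ be regular
and uncountable. The following are equivalent.
\begin{description}
\item[(i)] $\cf(\kappa)>\lambda$.
\item[(ii)] Some cofinality-preserving extension satisfies $\HH(\lambda)$,
$\add(\M)=\lambda$, and $\cont=\kappa$.
\item[(iii)] Some cofinality-preserving extension satisfies $\SB$,
$\add(\M)=\lambda$, and $\cont=\kappa$.
\end{description}
In particular, $\SB$ and $\cont=\kappa$ hold together in some
cofinality-preserving extension if and only if $\cf(\kappa)>\omega_1$.
\end{corollary}

\proof Under GCH we have $\lambda^{<\lambda}=\lambda$, and (i) gives
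$\kappa^\lambda=\kappa$. So (i) implies (ii) by Theorem~\ref{thForce}.
Proposition~\ref{pr1} shows that (ii) implies (iii), and Theorem~\ref{thZFC}
that (iii) implies (i). \qed

The number of sets in Theorem~\ref{thForce} is also optimal, since
$\HH(\non(\M)^+)$ is false. Indeed, it would imply $\non(\M)<\cont$, so there
would be $\non(\M)^+$ disjoint nowhere meager sets $Y_i\subset 2^\omega$. If
$X_0$ is nowhere meager and of size $\non(\M)$, then the sets $X_0\times Y_i$
are nowhere meager and no function meets them all.

Our last result compares category with measure.

\begin{theorem}\label{thMeas}
If $\non(\M)\leq\cov(\M)$, then there is a non-measurable sup-measurable
function.
\end{theorem}

\begin{corollary}\label{cor2}
If $\SB$ holds and every sup-measurable function is measurable, then
$\cov(\M)<\non(\M)<\cont$. So the two statements are incompatible when
$\cont\leq\omega_2$.
\end{corollary}

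This is immediate from Theorems~\ref{thZFC} and~\ref{thMeas}. We do not know
whether the two statements can hold together when $\cont\geq\omega_3$.

\section{Reduction of the proof of Theorem~\ref{thForce} to the main lemma}

We will force in two steps. The first forcing $R$ is $\lambda$-closed, and
its conditions are small pieces of a finite support iteration of length
$\kappa$. The second forcing is the iteration so obtained. A typical iterand
adds a function passing through a generic part of a list of points, as does
the forcing of \cite{CS}. There the list is chosen with an oracle, while here
it is supplied by $R$. Each iterand may refer to only $\lambda$ earlier
coordinates, and this gives $R$ the $\lambda^+$-cc however large $\kappa$ is.

Both devices are known. For ccc forcings built from approximations see
\cite{ShL} and \cite{GKSW}, and for iterations with restricted memory see
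\cite{ShC} and \cite{GS}.

\medskip\noindent{\bf Spaces of functions.}
Let ${\cal H}$ be the Polish group of autohomeomorphisms of $2^\omega$. Its
basic open sets are $\{f\colon f[C_i]=D_i\mbox{ for }i<k\}$, where
$\la C_i\ra$ and $\la D_i\ra$ are partitions of $2^\omega$ into non-empty
clopen sets. Let ${\cal I}\subset{\cal H}$ be the group of isometries of the
usual metric. Let ${\cal E}_n$ be the real Hilbert space of continuous
$f\in L^2(\R^n)$ whose Fourier transform vanishes off $[-1,1]^n$. Members of
${\cal E}_n$ extend to entire functions, and their supremum norm is at most a
constant times their $L^2$ norm.

We call ${\cal H}$ {\em admissible}, and if $\lambda=\omega_1$ we also call
${\cal I}$ and all ${\cal E}_n$ admissible. Each admissible $\F$ is a Polish
space of functions from a perfect Polish space $X$ to a perfect Polish space
$Y$, and the evaluation $\F\times X\to Y$ is continuous. We will force the
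following.
\begin{itemize}
\item[($*$)] If $\F$ is admissible and $A_i\subset X\times Y$ is nowhere
meager for $i<\lambda$, then there is an $f\in\F$ such that all the sets
$\proj(A_i\cap f)$ are nowhere meager.
\end{itemize}

\noindent{\bf The iterands.}
Let $S$ be a Polish space with a fixed countable base, and let
$\la C_\tau\colon\tau\in T\ra$ be closed subsets of $S$. A {\em demand\/} is
either a basic open set or an index $\tau\in T$, which stands for $C_\tau$.
For a finite set $q$ of demands let $[q]\subset S$ be their intersection, and
let
\[
Q=\{q\colon [q]\neq\emptyset\},
\]
ordered by reverse inclusion. For a generic $H\subset Q$ there is exactly one
point $w$ lying in all $[q]$ with $q\in H$. For each demand $e$, the
conditions $q$ with $e\in q$ or $[q\cup\{e\}]=\emptyset$ are dense. Hence
$H=\{q\colon w\in[q]\}$.

Besides the admissible spaces we need one more space $S$. Enumerate
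$2^{<\omega}$ as $\la\sigma_n\colon n<\omega\ra$ and let
$S_0=\prod_{n<\omega}\{\sigma\in 2^{<\omega}\colon\sigma_n\subset\sigma\}$,
with discrete factors. Its basic open sets are given by initial segments.

\medskip\noindent{\bf Plans.}
Since $\kappa^\lambda=\kappa$, we have $\cf(\kappa)>\lambda$ and we can list
$[\kappa]^{\leq\lambda}$ as $\la e_\alpha\colon\alpha<\kappa\ra$, with each
set repeated cofinally often. Put
$a_\alpha=(e_\alpha\cap\alpha)\cup\bigcup_{\beta\in e_\alpha\cap\alpha}a_\beta$.
Call $K\subset\kappa$ {\em closed\/} if $a_\alpha\subset K$ for all
$\alpha\in K$. Ordinals are closed, each $a_\alpha$ is a closed subset of
$\alpha$ of size at most $\lambda$, and every subset of $\kappa$ of size at
most $\lambda$ is contained in some $a_\alpha$.

The generic point at coordinate $\alpha$ will be $w_\alpha$. We regard it as
a real by means of a fixed Borel coding. A {\em term over\/} $b\subset\kappa$
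is a code, in the ground model $V$, for a Borel function $\tau(w)$ of
countably many of the variables $w_\beta$, $\beta\in b$.

A {\em plan\/} $s$ consists of a set $u^s\in[\kappa]^{<\lambda}$ and, for each
$\alpha\in u^s$, a space $S^s_\alpha$ and a set $T^s_\alpha$ of terms over
$u^s\cap a_\alpha$. Each coordinate $\alpha\in u^s$ is of one of two kinds.
\begin{itemize}
\item[(A)] {\em Function coordinate.} Here $S^s_\alpha$ is an admissible
space of functions from $X$ to $Y$, and $T^s_\alpha$ consists of fewer than
$\lambda$ terms with values in $X\times Y$. We put
$C_\tau=\{f\in S^s_\alpha\colon\tau(w)\in f\}$.
\item[(B)] {\em Covering coordinate.} Here $S^s_\alpha=S_0$ and, for some
$b\subset u^s\cap a_\alpha$, the set $T^s_\alpha$ consists of all terms over
$b$ whose values are pairs $\la F,m\ra$, with $F\subset2^\omega$ closed nowhere
dense and $m<\omega$. If $\tau(w)=\la F,m\ra$, we put
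$C_\tau=\{d\in S_0\colon [d(n)]\cap F=\emptyset\mbox{ for all }n\geq m\}$.
\end{itemize}
In both cases $Q^s_\alpha$ is the forcing $Q$ given by these sets $C_\tau$.
One more requirement on plans, (C), is stated below. For closed $K$ the
restriction $s\rest K$ is defined in the obvious way.

The forcing $P^s$ is defined by recursion, together with Fact~\ref{fIter}.
Its conditions are finite sets $p$ of pairs $\la\alpha,e\ra$, where
$\alpha\in u^s$ and $e$ is a demand at $\alpha$. We write
$p(\alpha)=\{e\colon\la\alpha,e\ra\in p\}$ and
$p\rest K=\{\la\alpha,e\ra\in p\colon\alpha\in K\}$, and require that for
every $\alpha\in u^s$
\begin{equation}\label{eqP}
p\rest a_\alpha\in P^{s\rest a_\alpha}\quad\mbox{and}\quad
p\rest a_\alpha\Vdash p(\alpha)\in Q^s_\alpha.
\end{equation}
The order is reverse inclusion. We write $V^s$ for $V[w\rest u^s]$.

\begin{Fact}\label{fIter}
{\rm (a)} Let $K$ be closed and $p\in P^s$. Then
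$p\rest K\in P^{s\rest K}\subset P^s$, and $p\cup q\in P^s$ whenever
$p\rest K\subset q\in P^{s\rest K}$. So $P^{s\rest K}$ is a complete suborder
of $P^s$.

{\rm (b)} $P^s$ is dense in the finite support iteration of the forcings
$Q^s_\alpha$ along $u^s$, and the extension it produces is $V^s$.
\end{Fact}

\proof For (a) check (\ref{eqP}) for $p\cup q$ by induction on $\alpha$. The
set $(p\cup q)\rest a_\alpha$ is a condition by the inductive hypothesis, it
extends $p\rest a_\alpha$ and $q\rest a_\alpha$, and $(p\cup q)(\alpha)$ is
either $p(\alpha)$ or $q(\alpha)$.

The statement $p(\alpha)\in Q^s_\alpha$ is analytic in $w\rest a_\alpha$,
hence absolute. By (a) it is forced by $p\rest a_\alpha$ if and only if it is
forced by $p\rest\alpha$. So $P^s$ is the dense set of conditions of the
iteration whose entries are ground model objects. \qed

The remaining requirement on a plan is this.
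\begin{itemize}
\item[(C)] If $\alpha$ is a function coordinate and
$\tau,\tau'\in T^s_\alpha$ are distinct, then $P^s$ forces that $\tau(w)$ and
$\tau'(w)$ differ in both coordinates.
\end{itemize}
Its only use is to make every $Q^s_\alpha$ $\sigma$-centered, so that $P^s$ is
ccc. For ${\cal I}$ and ${\cal E}_n$ the forcing is countable, as then
$\lambda=\omega_1$. For ${\cal H}$ and $S_0$ fix a basic open $U$, and
consider the $q$ such that $U$ meets $[q]$ and lies inside every open demand
of $q$. These countably many families cover $Q^s_\alpha$, and each is
centered. For ${\cal H}$ this holds because a finite injection sending points
of $C_i$ into $D_i$, for all $i<k$, extends to a member of $U$. For $S_0$ it
holds because finite unions of nowhere dense sets are nowhere dense.

Let $R$ be the set of plans. We put $t\leq s$ if $u^s\subset u^t$ and for
every $\alpha\in u^s$ we have $S^s_\alpha=S^t_\alpha$ and
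$T^s_\alpha\subset T^t_\alpha$, with equality at covering coordinates, and
$P^{t\rest\alpha}$ forces that
\begin{equation}\label{eqOrd}
\mbox{every dense subset of $Q^s_\alpha$ from $V^{s\rest\alpha}$ is predense
in $Q^t_\alpha$.}
\end{equation}
Note that (\ref{eqOrd}) is trivial when $T^s_\alpha=T^t_\alpha$. In particular
$s\leq s\rest K$ for closed $K$, and adjoining a new coordinate to a plan
gives an extension of it.

\begin{Fact}\label{fClosed}
If $t\leq s$, then $P^s$ is a complete suborder of $P^t$, with the same
generic points at the coordinates in $u^s$. The relation $\leq$ is transitive.
The coordinatewise union $t$ of a decreasing sequence $\la s_i\ra$ of length
less than $\lambda$ is a lower bound for it, and $P^t=\bigcup_iP^{s_i}$.
\end{Fact}

\proof We use the standard comparison of two finite support iterations; see
\cite{BF}. Completeness of the inclusion at earlier stages passes to limit
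stages. It passes to a successor stage if the smaller iterand is a suborder of
the larger one, with the same incompatibility relation, and its dense subsets
from the smaller model are predense in the larger iterand. This is what
(\ref{eqOrd}) provides, since two conditions of $Q$ are compatible exactly
when their union is a condition. The first claim follows. By absoluteness and
induction on coordinates, $P^s$ then consists of all members of $P^t$ that use
only demands of $s$.

Let $t'\leq t\leq s$. A set $D$ as in (\ref{eqOrd}) is predense in
$Q^t_\alpha$, and its downward closure there lies in $V^{t\rest\alpha}$. So $D$
is predense in $Q^{t'}_\alpha$, which gives transitivity.

For the union $t$ we check (\ref{eqOrd}) for all $s_i$ at once, by induction
on $\alpha$. By the inductive hypothesis each $P^{s_j\rest\alpha}$ is complete
in $P^{t\rest\alpha}$. So a dense subset of $Q^{s_i}_\alpha$ from
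$V^{s_i\rest\alpha}$ is predense in $Q^{s_j}_\alpha$ for all $j\geq i$, and
hence in their union $Q^t_\alpha$. Now (C) for $t$ and the last claim follow,
since each instance involves only finitely many demands. \qed

The next fact is where the restricted memory is used. A point of a Polish
space is {\em Cohen over\/} a model if it avoids all meager Borel sets coded
in that model.

\begin{Fact}\label{fAmal}
Let $K$ be closed, $t\leq s\rest K$, and $u^t\subset K$. Let $v=s\vee t$ agree
with $t$ on $K$ and with $s$ off $K$. Then $v$ is a plan extending $s$ and
$t$. Moreover, $P^v$ forces that every point of $V^t$ that is Cohen over
$V^{s\rest K}$, in a Polish space coded in $V$, is Cohen over $V^s$.
\end{Fact}

\proof We have $v\rest K=t$, so $v\leq t$. Suppose for the moment that
$v\leq s$, and let $G\subset P^v$ be generic. Put
$\bar P=\{p\in P^s\colon p\rest K\in G\}$, a forcing in $V^{s\rest K}$. We
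claim that
\begin{equation}\label{eqProd}
\mbox{$G\cap P^s$ is $\bar P$-generic over $V^t$.}
\end{equation}

By Fact~\ref{fIter}(a), the sets $p\cup q$ with $p\in P^s$ and
$p\rest K\subset q\in P^t$ belong to $P^v$. They are dense there. Indeed, if
$r\in G$, then the demands of $r$ outside $K$ are demands of $s$ satisfied by
$w$, so they are included in some $p\in G\cap P^s$. Any $q\in G\cap P^t$
extending $p\rest K$ and $r\rest K$ then gives $r\subset p\cup q$.

Now let $p\cup q$ be such a condition and let $\dot D$ be a $P^t$-name for a
dense subset of $\bar P$. There are $q'\leq q$ and $p'\leq p$ with
$q'\Vdash p'\in\dot D$. Since $q'$ forces $p'\rest K$ into the generic filter,
we may assume that $p'\rest K\subset q'$. Then $p'\cup q'$ forces that $G$
meets $\dot D$. This proves (\ref{eqProd}).

Next we prove $v\leq s$, checking (\ref{eqOrd}) by induction on $\alpha$. Only
$\alpha\in u^s\cap K$ needs an argument. By the inductive hypothesis,
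(\ref{eqProd}) applies to the restrictions of our plans to $\alpha$. So
$V^{s\rest\alpha}$ and $V^{v\rest\alpha}$ are extensions of
$W=V^{s\rest(K\cap\alpha)}$ and of $V^{t\rest\alpha}$, respectively, by the
same generic filter on a forcing $\bar P\in W$. Also $Q^s_\alpha\in W$ and
$Q^v_\alpha=Q^t_\alpha\in V^{t\rest\alpha}$. Let $\dot D\in W$ be a
$\bar P$-name for a dense subset of $Q^s_\alpha$. Suppose that $p\in\bar P$
forces over $V^{t\rest\alpha}$ that some fixed $q\in Q^t_\alpha$ is
incompatible with all members of $\dot D$. Then $q$ is incompatible with all
members of
\[
\{q'\in Q^s_\alpha\colon p'\Vdash q'\in\dot D\mbox{ for some }p'\leq p\}.
\]
This set is dense and lies in $W$, contrary to $t\leq s\rest K$.

Thus $v\leq s$, and $v$ inherits (C) from $s$ and $t$. Finally, let $c\in V^t$
be Cohen over $V^{s\rest K}$. By (\ref{eqProd}), $G\cap P^s$ is
$\bar P$-generic over $V^{s\rest K}[c]$. By the product lemma, $c$ is Cohen
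over $V^{s\rest K}[G\cap P^s]=V^s$. \qed

Fix a large regular $\chi$. Call $N\prec H(\chi)$ {\em suitable\/} if
$|N|=\lambda\subset N$, $N^{<\lambda}\subset N$, and $N$ contains $R$ and
$\la a_\alpha\colon\alpha<\kappa\ra$. Since $\lambda^{<\lambda}=\lambda$, every
element of $H(\chi)$ lies in a suitable $N$. For such $N$ the set
$K=N\cap\kappa$ is closed, $s\rest K\in N$ for every plan $s$, and
$u^t\subset K$ for every plan $t\in N$.

It follows that $R$ is $\lambda^+$-cc. Indeed, let $\A\subset R$ be a maximal
antichain and let $N\ni\A$ be suitable. For any plan $s$ there is a $t\in N$
extending both $s\rest K$ and a member of $\A\cap N$. By Fact~\ref{fAmal}, $s$
is compatible with that member. So $\A\subset N$.

For an $R$-generic $\G$ put $P=\bigcup_{s\in\G}P^s$. Each $P^s$ with $s\in\G$
is a complete suborder of $P$. Our model is the extension by $R*\dot P$. The
pairs $\la s,p\ra$ with $p\in P^s$ are dense in this forcing.

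\begin{Fact}\label{fCCC}
$R$ forces that $P$ is ccc. If $\dot z$ is an $R*\dot P$-name for a point of a
Polish space coded in $V$, then for every plan $s$ there are $t\leq s$ and a
term $\tau$ over $u^t$ with $\la t,\emptyset\ra\Vdash\dot z=\tau(w)$.
\end{Fact}

\proof Let $\A\in V[\G]$ be a maximal antichain of $P$ and let $s\in\G$. The
order $P^s$ is still ccc in $V[\G]$, because $R$ is $\sigma$-closed. The
reductions of members of $\A$ to $P^s$ form a dense subset of $P^s$. Taking a
maximal antichain of them, we find a countable subset of $\A$ such that every
$p\in P^s$ is compatible with one of its members.

So, below any $s_0$ forcing that $\dot\A$ is a maximal antichain, we can
choose plans $s_{n+1}\leq s_n$ and countable sets $\A_n\subset P^{s_{n+1}}$
such that $s_{n+1}\Vdash\A_n\subset\dot\A$ and every $p\in P^{s_n}$ is
compatible with a member of $\A_n$. Let $t$ be the union of the $s_n$. By
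Fact~\ref{fClosed} the set $\bigcup_n\A_n$ is predense in $P^t$. So $t$ forces
that it is predense in $P$, and hence equal to $\dot\A$.

Consequently a nice $P$-name for a real is countable, belongs to $V$, and is a
$P^t$-name for some $t\in\G$. A condition $p$ is in the generic filter exactly
when $w_\alpha\in[p(\alpha)]$ for all $\alpha$. So the value of such a name is
given by a term over $u^t$. \qed

We now know that $R*\dot P$ preserves cofinalities. Every $\alpha<\kappa$
belongs to $u^s$ for some $s\in\G$, and $w_\alpha\notin V^{s\rest\alpha}$ for
all such $s$, because no $[q]$ is a singleton. So the $w_\alpha$ are distinct.
There are only $\kappa^\omega=\kappa$ terms, and thus $\cont=\kappa$ in the
final model.

\begin{Fact}\label{fCover}
In the final model, for every $s\in\G$, the points Cohen over $V^s$ are
comeager in each perfect Polish space coded in $V$. Also
$\add(\M)\geq\lambda$.
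\end{Fact}

\proof Each such space has a dense $G_\delta$ copy of $\omega^\omega$, so it is
enough to consider $2^\omega$. By density, some plan in $\G$ has a covering
coordinate $\alpha$ with $b=u^s$. If $F$ is a closed nowhere dense set coded
in $V^s$, then any condition of the iterand at $\alpha$ can be extended by a
term with value $\la F,m\ra$, for $m$ large enough. So the dense $G_\delta$
set $\bigcap_m\bigcup_{n\geq m}[w_\alpha(n)]$ misses all such $F$.

The filter $\G$ is $\lambda$-directed. So, by Fact~\ref{fCCC}, any fewer than
$\lambda$ reals lie in a single $V^s$ with $s\in\G$. This gives the second
claim. \qed

The main lemma says that a point found inside the memory of a function
coordinate can be put on the generic function, with its first coordinate
generic over the whole of the given plan.

\begin{lemma}\label{lemMain}
Let $s$ be a plan, $p\in P^s$, and let $\alpha\in u^s$ be a function
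coordinate, with functions from $X$ to $Y$. Let $O\subset X$ be a non-empty
basic open set. Then there is a non-empty basic open $B\subset O\times Y$ with
the following property.

Suppose that $K\subset a_\alpha$ is closed, $t\leq s\rest K$, $u^t\subset K$,
and $\tau$ is a term over $u^t$ such that $P^t$ forces $\tau(w)$ to be a point
of $B$ that is Cohen over $V^{s\rest K}$. Then some common extension of
$\la s,p\ra$ and $\la t,\emptyset\ra$ forces that $\tau(w)\in w_\alpha$ and
that $\proj(\tau(w))$ is Cohen over $V^s$.
\end{lemma}

We prove it in the next section. Here we derive Theorem~\ref{thForce} from it.

Fix an admissible $\F$, a condition $\la s_0,p_0\ra$, and names
$\la\dot A_i\colon i<\lambda\ra$ for nowhere meager subsets of $X\times Y$.
Take a suitable $N$ containing these objects, put $K=N\cap\kappa$, and choose
$\alpha$ with $K\subset a_\alpha$. Then $\alpha\notin u^{s_0}$. Obtain $s_1$
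from $s_0$ by adjoining $\alpha$ as a function coordinate, with the space $\F$
and no terms. Let $\dot L$ name the set of those points of $X\times Y$ that
are values of terms over $K$. It has size at most $\lambda^\omega=\lambda$. We
claim that for every $i<\lambda$
\begin{equation}\label{eqGoal}
\la s_1,p_0\ra\Vdash
\mbox{``$\proj(\dot A_i\cap w_\alpha\cap\dot L)$ is nowhere meager.''}
\end{equation}
This gives both ($*$) and $\non(\M)\leq\lambda$, and so finishes the proof.

Suppose that (\ref{eqGoal}) fails. By Fact~\ref{fCCC} there are
$\la s,p\ra\leq\la s_1,p_0\ra$ and a non-empty basic open $O\subset X$ such
that $\la s,p\ra$ forces that
\begin{equation}\label{eqBad}
\mbox{no point of $O\cap\proj(\dot A_i\cap w_\alpha\cap\dot L)$ is Cohen over
$V^s$.}
\end{equation}
Take $B$ from Lemma~\ref{lemMain}. By Fact~\ref{fCover},
$\la s\rest K,\emptyset\ra$ forces that $\dot A_i\cap B$ contains a point Cohen
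over $V^{s\rest K}$. Applying Fact~\ref{fCCC} to a name for such a point, we
get $t\leq s\rest K$ and a term $\tau$ over $u^t$ with
\[
\la t,\emptyset\ra\Vdash
\mbox{``$\tau(w)\in\dot A_i\cap B$ and $\tau(w)$ is Cohen over
$V^{s\rest K}$.''}
\]
The parameters $s\rest K$, $\dot A_i$, and $B$ are in $N$. So we can choose $t$
and $\tau$ in $N$, and then $u^t\subset K$. Since $P^t$ is complete in $P$,
already $P^t$ forces that $\tau(w)$ is in $B$ and is Cohen over
$V^{s\rest K}$. The condition given by Lemma~\ref{lemMain} now forces that
$\proj(\tau(w))$ is a counterexample to (\ref{eqBad}). This contradiction
proves (\ref{eqGoal}).

\section{Proof of Lemma~\ref{lemMain}}

We first look at a single iterand. Let $\F$ be admissible and let $Q$ be the
forcing whose closed demands are the sets $\{f\in\F\colon z\in f\}$, for $z$
from a given list of points of $X\times Y$. For $q\in Q$ let $X_q$ be the
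finite set of first coordinates of the points demanded by $q$, and put
\[
\hat q=\{\la x,f(x)\ra\colon f\in[q]\mbox{ and }x\in X\setminus X_q\}.
\]

\begin{Fact}\label{fOpen}
The set $\hat q$ is open in $X\times Y$.
\end{Fact}

\proof Let $f\in[q]$ and $x\notin X_q$. Suppose first that $\F$ is ${\cal H}$
or ${\cal I}$. If $C$ is a small enough ball around $x$, then
$f\circ\pi\in[q]$ for every isometry $\pi$ that is the identity off $C$. These
isometries act transitively on $C$, so $C\times f[C]\subset\hat q$.

If $\F={\cal E}_n$, take $h\in{\cal E}_n$ vanishing on $X_q$ but not at $x$.
(Multiply a Schwartz function from ${\cal E}_n$ that is non-zero at $x$ by a
polynomial.) For $\la x',y'\ra$ close to $\la x,f(x)\ra$ the function
$f+\frac{y'-f(x')}{h(x')}h$ is in $[q]$ and sends $x'$ to $y'$. \qed

For a basic open $B$ the statement $B\subset\hat q$ is $\Pi^1_2$. So, by
Shoenfield's theorem, $\hat q$ has the same code as an open set in all the
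models we consider. The next fact is a form of the density argument of
\cite[Sec.~3]{CS}.

\begin{Fact}\label{fStep}
Let $Q$ be defined in a model $W$. In a generic extension $W'$ of $W$ let
$z=\la x,y\ra\in X\times Y$ be Cohen over $W$, and let $Q^+$ be obtained by
adding $z$ to the list of points. Then
\begin{description}
\item[(a)] every dense subset of $Q$ from $W$ is predense in $Q^+$;
\item[(b)] if $f$ is $Q^+$-generic over $W'$ and $z\in f$, then $x$ is Cohen
over $W[f]$.
\end{description}
\end{Fact}

\proof Let ${\mathbb C}$ be the family of non-empty basic open subsets of $X$,
ordered by inclusion. Let $D\in W$ be dense in $Q\times{\mathbb C}$ and let
$q\in Q$. Working in $W$, we claim that the open set
\[
E=\bigcup\{\hat r\cap(O\times Y)\colon\la r,O\ra\in D\mbox{ and }r\leq q\}
\]
is dense in $\hat q$.

Let $B\subset\hat q$ be open and non-empty, and pick $g\in[q]$ and $x_0$ with
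$\la x_0,g(x_0)\ra\in B$. There are basic neighborhoods $U$ of $g$ and $O_0$
of $x_0$ such that $\la x',g'(x')\ra\in B$ for all $g'\in U$ and $x'\in O_0$.
Take $\la r,O\ra\in D$ extending $\la q\cup\{U\},O_0\ra$. Then any $g'\in[r]$
and $x'\in O\setminus X_r$ give a point $\la x',g'(x')\ra$ of $B\cap E$. This
proves the claim.

Now suppose that $q\cup\{z\}\in Q^+$, where $z$ also denotes the new demand.
As $x\notin W$, we have $z\in\hat q$. Since $z$ is Cohen over $W$, it follows
that $z\in E$. So there is $\la r,O\ra\in D$ such that
\[
r\leq q,\qquad r\cup\{z\}\in Q^+,\qquad\mbox{and}\qquad x\in O.
\]
Taking $D$ of the form $D_0\times{\mathbb C}$ gives (a), the case of conditions
not containing $z$ being trivial.

It also follows that if $H\subset Q^+$ is generic over $W'$ and contains
$\{z\}$, then the filter $(H\cap Q)\times\{O\in{\mathbb C}\colon x\in O\}$
meets every such $D$. The product lemma gives (b). \qed

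Now let $s$, $p$, $\alpha$, and $O$ be as in Lemma~\ref{lemMain}, and put
$q=p(\alpha)$. The condition $p\rest a_\alpha$ forces that
$\hat q\cap(O\times Y)$ is open and non-empty. By Fact~\ref{fIter}(a) we may
strengthen $p$ on $a_\alpha$ so that, for some non-empty basic open
$B\subset O\times Y$,
\begin{equation}\label{eqBox}
p\rest a_\alpha\Vdash B\subset\hat q.
\end{equation}
We show that this $B$ works. Let $K$, $t$, and $\tau$ be as in the lemma, and
write $\tau(w)=\la x,y\ra$. We treat in turn the coordinates below $\alpha$,
the coordinate $\alpha$, and those above it.

First put $v=(s\rest\alpha)\vee t$. By Fact~\ref{fAmal}, $v$ extends
$s\rest\alpha$ and $t$, and $P^v$ forces that $\la x,y\ra$ is Cohen over
$V^{s\rest\alpha}$.

Next, obtain $v^+$ from $v$ by adjoining the function coordinate $\alpha$ with
the space $S^s_\alpha$ and the terms $T^s_\alpha\cup\{\tau\}$. These are terms
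over $u^v\cap a_\alpha$, since $u^t\subset K\subset a_\alpha$. Requirement (C)
holds because neither $x$ nor $y$ is in $V^{s\rest\alpha}$. Apply
Fact~\ref{fStep} with $W=V^{s\rest\alpha}$ and $W'=V^v$. Part (a) shows that
$v^+\leq s\rest(\alpha+1)$. By (\ref{eqBox}),
\[
p'=(p\rest(\alpha+1))\cup\{\la\alpha,\tau\ra\}
\]
is a condition in $P^{v^+}$. It forces that $\la x,y\ra\in w_\alpha$ and, by
part (b), that $x$ is Cohen over $V^{s\rest(\alpha+1)}$.

Finally, apply Fact~\ref{fAmal} to $s$, $v^+$, and the closed set $\alpha+1$.
The plan $s^+=s\vee v^+$ extends $s$ and $t$. By Fact~\ref{fIter}(a) we have
$p^+=p\cup p'\in P^{s^+}$, and by Fact~\ref{fAmal} this condition forces that
$x$ is Cohen over $V^s$. So $\la s^+,p^+\ra$ is as required. This completes the
proofs of Lemma~\ref{lemMain} and Theorem~\ref{thForce}.

\section{Proof of Theorem~\ref{thZFC}}

The main point is that $\SB$ fails when $\cof(\M)<\cont$. Let
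$X=\omega^\omega$ and $Y=2^\omega$. Arithmetic operations on sequences are
performed coordinatewise. We identify $\la x,y\ra\in X\times Y$ with
$z=2x+y\in\omega^\omega$, so that $\proj(z)=\lfloor z/2\rfloor$.

For $x\in X$ let $C(x)$ be the set of all sequences
$\la\lfloor x(n)/2^{k(n)}\rfloor\colon n<\omega\ra$, where
$k\in\omega^\omega$ satisfies, for every $n$,
\begin{equation}\label{eqK}
1\leq k(n)\leq n+1,\qquad\mbox{and}\qquad
k(n+1)=k(n)\ \mbox{ if $x(n)$ is odd.}
\end{equation}
For $Z\subset\omega^\omega$ let $Z^*$ be the set of finite modifications of
members of $Z$, and put
\[
W_Z=\{x\in X\colon C(x)\cap Z^*\neq\emptyset\}.
\]

\begin{Fact}\label{fW}
If $Z$ is meager, then so is $W_Z$.
\end{Fact}

\proof The set $Z^*$ is meager. So it is enough to show that, for every dense
open $U\subset\omega^\omega$, the set $\{x\colon C(x)\subset U\}$ has dense
interior.

Let $\sigma\in\omega^m$. There are finitely many pairs $\la\rho,j\ra$ with
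$\rho\in\omega^m$, $\rho\leq\sigma$ coordinatewise, and $j\leq m$. Each map
$a\mapsto\lfloor a/2^j\rfloor$ is onto $\omega$. So, treating these pairs one
after another, we can build a finite sequence $\nu$ such that
$[\rho^\frown\lfloor\nu/2^j\rfloor]\subset U$ for all of them.

Let $x$ extend $\sigma^\frown(2\nu+1)$ and let $z\in C(x)$ be given by $k$. By
(\ref{eqK}), $k$ is constant on $[m,m+|\nu|)$, with value $j+1$ for some
$j\leq m$. So $z$ extends $\rho^\frown\lfloor\nu/2^j\rfloor$ for some
$\rho\leq\sigma$, and $z\in U$. \qed

\begin{Fact}\label{fChain}
Every comeager $G\subset\omega^\omega$ contains points $z_t$, $t\in2^\omega$,
such that for every $Z\subset\omega^\omega$ there is at most one $t$ with
$z_t\in Z$ and $\proj(z_t)\notin W_Z$.
\end{Fact}

\proof Let $G\supset\bigcap_lU_l$ with each $U_l$ open and dense. For
$t\in2^\omega$ let $i_l(t)<2^l$ be the position of $t\rest l$ in the
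lexicographic order of $2^l$. We choose consecutive intervals
$J_l=[m_l,m_{l+1})$, starting with $m_0=0$, and sequences
$b_l\in\omega^{J_l}$, and define
\[
z_t\rest J_l=\lfloor b_l/4^{i_l(t)}\rfloor.
\]
Then $z_t\rest m_{l+1}$ depends only on $t\rest l$. Treating the $2^l$
possibilities one after another, we can choose $b_l$ so that
$[z_t\rest m_{l+1}]\subset U_l$ for all $t$. By appending zeros we also arrange
that $b_l$ ends with $0$ and that $m_{l+1}\geq2^{l+2}$. All the points $z_t$
are in $G$.

Let $t$ precede $t'$ lexicographically, let $t\rest l_0\neq t'\rest l_0$, and
put $x=\proj(z_t)$. Define $k(n)=1$ for $n<m_{l_0}$, and
\[
k(n)=2\bigl(i_l(t')-i_l(t)\bigr)-1\qquad\mbox{for $n\in J_l$, $l\geq l_0$.}
\]
In the second case $1\leq k(n)<2^{l+1}\leq n$. The value of $k$ changes only
after the last point of some $J_l$, and there $x$ is $0$. So $k$ satisfies
(\ref{eqK}). Moreover $z_{t'}(n)=\lfloor x(n)/2^{k(n)}\rfloor$ for all
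$n\geq m_{l_0}$. Thus $z_{t'}\in Z$ implies $\proj(z_t)\in W_Z$, and the fact
follows. \qed

Suppose that $\cof(\M)<\cont$. Fix a cofinal family ${\cal Z}$ of meager subsets
of $X\times Y$ with $|{\cal Z}|<\cont$, and put
\[
A=\{z\colon\proj(z)\in W_Z\mbox{ for every $Z\in{\cal Z}$ containing $z$}\}.
\]
For a comeager $G$ and points $z_t$ as in Fact~\ref{fChain}, each
$Z\in{\cal Z}$ excludes at most one index $t$. So $A$ meets every comeager set,
that is, $A$ is not meager. The graph of a Borel function $f\colon X\to Y$ is
meager, so it is contained in some $Z\in{\cal Z}$, and then
$\proj(A\cap f)\subset W_Z$. By Fact~\ref{fW} and Proposition~\ref{pr1}(b),
$\SB$ fails. Hence $\SB$ implies $\cof(\M)=\cont$.

The rest is a variant of the usual diagonal construction.

\begin{Fact}\label{fDiag}
If there is an increasing sequence $\la E_i\colon i<\cf(\cont)\ra$ of meager
subsets of $\R$ with non-meager union, then $\SB$ fails.
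\end{Fact}

\proof Write the set of Borel functions from $\R$ to $\R$ as an increasing
union of sets $\F_i$, $i<\cf(\cont)$, of size less than $\cont$. For
$x\in E=\bigcup_iE_i$ let $i(x)$ be the least $i$ with $x\in E_i$. Put
\[
A=\{\la x,y\ra\in E\times\R\colon y\neq f(x)\mbox{ for all }f\in\F_{i(x)}\}.
\]
If $f\in\F_i$, then $\proj(A\cap f)\subset E_i$. For $x\in E$ the complement of
the section $A_x$ has size less than $\cont$, so $A_x$ is not meager. By the
Kuratowski--Ulam theorem $A$ is not meager, and Proposition~\ref{pr1}(b)
applies. \qed

Such a sequence exists if $\non(\M)=\cont$, and also if $\add(\M)=\cf(\cont)$.
So $\SB$ excludes both equalities.

Finally, $\add(\M)\leq\cf(\cof(\M))$ holds in ZFC. Otherwise we could split a
cofinal subfamily of $\M$ into fewer than $\add(\M)$ non-cofinal parts, choose
for each part a meager set contained in none of its members, and take the
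union of these sets. Under $\SB$ we have $\cof(\M)=\cont$, and therefore
$\add(\M)<\cf(\cont)$. This proves Theorem~\ref{thZFC}.

\section{Proof of Theorem~\ref{thMeas}}

We use two facts on closed null sets, due to Miller and to Bartoszy\'nski and
Shelah; see \cite[Thm.~3.1]{BS}.
\begin{itemize}
\item[(N1)] The least size of a family of closed null subsets of $2^\omega$
with non-null union is $\cov(\M)$.
\item[(N2)] There are $\non(\M)$ null subsets of $2^\omega$ such that every
$F_\sigma$ null set is contained in one of them.
\end{itemize}
Let $\Omega=(2^\omega)^\omega$ carry the product measure, and let $T$ be the
shift $T(y_0,y_1,\ldots)=(y_1,y_2,\ldots)$.

\begin{Fact}\label{fRec}
Let $E\subset\Omega$ be null and let ${\cal B}$ be a family of fewer than
$\cov(\M)$ Borel subsets of $\Omega$. There is a $y\in\Omega\setminus E$ such
that whenever $y\in B\in{\cal B}$, we have $T^ny\in B$ for some $n\geq1$.
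\end{Fact}

\proof Passing to preimages in $(2^\omega)^{\mathbb Z}$, we may assume that $T$
is the two-sided shift. Take an invariant Borel set $\Omega'$ of full measure
disjoint from $E$. It has a Polish topology, with the same Borel sets, in which
$T$ is a homeomorphism; see \cite[Sec.~13]{Ke}. Removing the union of all null
open sets, we may assume that every non-empty open subset of $\Omega'$ has
positive measure.

For $B\in{\cal B}$ put
$B'=(B\cap\Omega')\setminus\bigcup_{n\geq1}T^{-n}B$. Then
$B'\cap T^{-n}B'=\emptyset$ for all $n\geq1$. If $O\subset\Omega'$ is open and
non-empty, then $O\cap T^{-n}O\neq\emptyset$ for some $n\geq1$, by Poincar\'e
recurrence. So $B'$ is not comeager in $O$. Being Borel, $B'$ is therefore
meager in $\Omega'$. Any $y\in\Omega'$ outside all the sets $B'$ is as
required. \qed

Assume that $\theta=\non(\M)\leq\cov(\M)$. There are null sets
$N_\eta\subset2^\omega$, $\eta<\theta$, for which the set
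\[
L=\bigl\{u\in2^\omega\colon
|\{\eta<\theta\colon u\notin N_\eta\}|<\cov(\M)\bigr\}
\]
is not null. Indeed, if $\theta<\cov(\M)$, take $N_\eta=\emptyset$. Otherwise
use (N1) to find closed null sets $C_\xi$, $\xi<\theta$, with non-null union,
and put $N_\eta=\bigcup_{\xi\leq\eta}C_\xi$.

Let $X=2^\omega\times\Omega$ and $Y=2^\omega$, and let $T$ act on $X$ by
$T\la u,y\ra=\la u,Ty\ra$. Identify $\la u,y\ra\in X$ with
$\la T\la u,y\ra,y_0\ra\in X\times Y$. This identification is a
measure-preserving homeomorphism, and it turns $\proj$ into $T$. The space $X$
is a copy of $2^\omega$ with its usual measure. So we can take Borel null sets
$Z_\eta\subset X$, $\eta<\theta$, as in (N2). Put
\[
W_\eta=(N_\eta\times\Omega)\cup\bigcup_{n\geq0}T^{-n}Z_\eta,\qquad
A=\{z\colon Tz\in W_\eta\mbox{ whenever }z\in Z_\eta\}.
\]
Each $W_\eta$ is null.

The set $A$ is not null. To see this, let $E\subset X$ be a Borel null set and
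choose $u\in L$ whose section $E_u$ is null. Apply Fact~\ref{fRec} to $E_u$ and
to the sections $(Z_\eta)_u$ for those $\eta$ with $u\notin N_\eta$. The
resulting $y$ satisfies $\la u,y\ra\in A\setminus E$.

Let $f\colon X\to Y$ be Borel. By Lusin's theorem there is a set $D\subset X$ of
full measure such that the graph of $f\rest D$ is $\sigma$-compact. This graph
is null, so it is contained in some $Z_\eta$. Hence
$\proj(A\cap f)\subset W_\eta\cup(X\setminus D)$ is null. In particular all
horizontal sections of $A$ are null, so $A$ is not measurable by Fubini's
theorem.

Transfer $A$ to $[0,1]^2$ by measure-preserving Borel isomorphisms of $X$ and of
$Y$ with $[0,1]$. A measurable function equals a Borel function almost
everywhere. So the characteristic function of the resulting set is
sup-measurable, and it is not measurable. This proves Theorem~\ref{thMeas}.

\end{document}
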